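\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The exact order of clustering in a spatial logistic model and the related Vlasov limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an infinite population of points in $\R^d$ with dispersal and competition governed by arbitrary bounded integrable kernels. It is proved that: (a) for Poisson initial states, the $n$-th root of the norm of the $n$-th correlation function is given, up to constant factors, by a variational expression in the two kernels, uniformly in $n$ and in the Vlasov scaling parameter; (b) sub-Poissonian states are preserved if and only if this expression is bounded; (c) for all kernels, the rescaled correlation functions converge on every bounded time interval, at the optimal rate. The criterion in (b) is shown to be strictly weaker than the stability condition used before.
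\end{abstract}

\section{The Setup}

\subsection{Introduction}

Offspring are placed near their parents, so a reproducing population tends to form clusters. Competition acts against this tendency. The basic individual-based model with both effects is the spatial logistic model of Bolker and Pacala \cite{BP}, see also \cite{FKK09,FKKK,FM}. Its states are probability measures on the space $\Gamma$ of locally finite subsets of $\R^d$, and its generator is
\begin{align*}
(LF)(\gamma)={}&\sum_{x\in\gamma}[m+E^-(x,\gamma\setminus x)][F(\gamma\setminus x)-F(\gamma)]\\
&+\int E^+(y,\gamma)[F(\gamma\cup y)-F(\gamma)]\,dy,
\end{align*}
where $m\ge0$ and $E^\pm(x,\gamma)=\sum_{y\in\gamma}a^\pm(x-y)$. Our only standing assumption on the dispersal kernel $a^+$ and the competition kernel $a^-$ is that they are even, nonnegative, bounded and integrable. We determine which kernels prevent clustering, and how strong the clustering is for all other kernels.

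\subsection{Correlation functions}

The correlation functions $k^{(n)}$ of a state are the densities of its factorial moment measures. Together with $k^{(0)}=1$ they form a function $k(\eta)$ of a finite configuration $\eta$. A state is \emph{sub-Poissonian} if $k^{(n)}\le C^n$ for all $n$, which expresses the absence of clusters. Without competition, $k_t^{(n)}$ grows like $n!$, see \cite{FKK09}.

Finkelshtein, Kondratiev, Kozitsky and Kutoviy \cite[Theorem 3.3]{FKKK} proved that sub-Poissonian bounds persist on a bounded time interval if
\begin{equation}\label{dom}
a^+\le\theta a^-\quad\text{a.e., for some }\theta>0.
\end{equation}
Kondratiev and Kozitsky \cite{KK} obtained such bounds for all times under a weaker \emph{stability} condition: for some $b\ge0$, $\theta>0$,
\begin{equation}\label{stab}
E^+(\eta)\le b|\eta|+\theta E^-(\eta)\quad\text{for almost all finite }\eta.
\end{equation}
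Here $E^\pm(\eta)=\sum_{x\in\eta}E^\pm(x,\eta\setminus x)$. To our knowledge, \eqref{stab} is the weakest sufficient condition in the literature, and no characterization has been given.

\subsection{Mesoscopic description}

In the Vlasov scaling, $a^-$ is replaced by $\eps a^-$ with $\eps\in(0,1]$, and $k_t$ by $r_t(\eta)=\eps^{|\eta|}k_t(\eta)$. The hierarchy of equations for the correlation functions then reads \cite{FKKK}
\begin{equation}\label{hier}
\frac{d}{dt}r_t=Vr_t+\eps Wr_t,
\end{equation}
where
\begin{align*}
(Vr)(\eta)&=-m|\eta|r(\eta)-\int E^-(y,\eta)r(\eta\cup y)\,dy+(Jr)(\eta),\\
(Jr)(\eta)&=\sum_{x\in\eta}\int a^+(x-y)r(\eta\setminus x\cup y)\,dy,\\
(Wr)(\eta)&=-E^-(\eta)r(\eta)+\sum_{x\in\eta}E^+(x,\eta\setminus x)r(\eta\setminus x).
\end{align*}
The original model is the case $\eps=1$. For $\eps=0$, the hierarchy is solved by $e(\varrho_t,\eta):=\prod_{x\in\eta}\varrho_t(x)$ whenever $\varrho_t$ solves the kinetic equation
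\begin{equation}\label{kin}
\frac d{dt}\varrho_t=-m\varrho_t-(a^-*\varrho_t)\varrho_t+a^+*\varrho_t .
\end{equation}
In \cite[Theorem 3.5]{FKKK}, the convergence as $\eps\to0$ was proved under \eqref{dom}, again on a bounded time interval.

\subsection{The aims of the paper}

For $N>0$, define
\begin{equation}\label{Theta}
\Theta(N)=\sup_{p}\frac{\essinf_{\{p>0\}}a^+*p}{N^{-1}+\langle p,a^-*p\rangle},
\end{equation}
where $p$ runs over all probability densities on $\R^d$ and $\langle f,g\rangle=\int fg\,dx$. For a group of $N$ individuals distributed according to $p$, this ratio compares the \emph{smallest} birth intensity in the group with the \emph{mean} competition in it. Our aims are:
\begin{itemize}
\item to show that $\|r_t^{(n)}\|_{L^\infty}^{1/n}$ has the exact order $1+\Theta(\eps n)$ (Theorem \ref{main});
\item to deduce a necessary and sufficient condition for the absence of clustering (Corollary \ref{crit});
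\item to establish the Vlasov limit for all kernels and all times (Theorem \ref{vlasov});
\item to compare the new condition with \eqref{dom} and \eqref{stab} (Section \ref{kernels}).
\end{itemize}
Earlier work is discussed further in subsection \ref{concl}.

\section{The Mathematical Framework and the Model}

We write $\|\cdot\|$ for $L^\infty$-norms, $|f|=\int f\,dx$ for $f\ge0$, and $\langle a^\pm\rangle=|a^\pm|$. The Lebesgue--Poisson measure $\lambda$ equals $dx_1\cdots dx_n/n!$ on $n$-point configurations. As in \cite{FKKK}, $\mathcal K_\alpha$ is the Banach space with the norm $\|r\|_\alpha=\sup_ne^{\alpha n}\|r^{(n)}\|$. The function $\Theta$ is nondecreasing, and
\begin{equation}\label{triv}
\Theta(N)\le N\|a^+\|.
\end{equation}

\begin{definition}
An \emph{$\eps$-evolution} is a solution of \eqref{hier} such that each $t\mapsto r_t^{(n)}$ is continuously differentiable in $L^\infty$, and each $\eps^{-|\cdot|}r_t$ is the correlation function of a state.
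\end{definition}

We use two results on the model. By \cite[Theorem 3.3]{KK}, if \eqref{stab} holds and $\langle a^-\rangle>0$, then every sub-Poissonian state is the initial state of an evolution on $[0,\infty)$. By \cite[Theorem 4.2]{FKKK}, for $0\le\varrho_0\in L^\infty$ equation \eqref{kin} has a unique nonnegative classical solution in $L^\infty$ on $[0,\infty)$.

Let $X_1,\dots,X_n$ be independent random walks started at $x_1,\dots,x_n$, which jump from $x$ into $dy$ at rate $a^+(x-y)dy$. For $\rho>0$,
\begin{equation}\label{FK}
\bigl(e^{t(\eps W+J)}\rho^{|\cdot|}\bigr)(x_1,\dots,x_n)
=\sum_{R\subset\{1,\dots,n\}}\rho^{|R|}\int_{(0,t)^{R^c}}\E\bigl[e^{\langle a^+\rangle\sum_i\tau_i}\,\Pi\bigr]d\tau,
\end{equation}
where $\tau_i=t$ for $i\in R$, and
\begin{align*}
\Pi={}&\prod_{i\notin R}\Bigl(\eps\sum_{j:\tau_j>\tau_i}a^+(X_i(\tau_i)-X_j(\tau_i))\Bigr)\\
&\times\exp\Bigl(-\eps\sum_{i\ne j}\int_0^{\tau_i\wedge\tau_j}a^-(X_i(s)-X_j(s))\,ds\Bigr).
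\end{align*}
To see this, expand the semigroup in the second term of $W$. That term removes a point, so the expansion is finite. Between the removals, apply the Feynman--Kac formula. The same formula with constant paths, and without the factor $e^{\langle a^+\rangle\sum\tau_i}$, represents $e^{t\eps W}\rho^{|\cdot|}$.

By $H(\nu|\pi)$ we denote the relative entropy. Recall that $\nu(\log\Psi)\le H(\nu|\pi)$ if $\Psi>0$ and $\pi(\Psi)\le1$. The entropy also dominates $\int(\sqrt{d\nu}-\sqrt{d\pi})^2$, which dominates $(\sqrt{\nu(g)}-\sqrt{\pi(g)})^2$ for $0\le g\le1$. For such $g$, therefore,
\begin{equation}\label{hell}
\nu(g)\le2\pi(g)+2H(\nu|\pi),\qquad \pi(g)\le2\nu(g)+2H(\nu|\pi).
\end{equation}

\section{The Evolution of Correlation Functions}

\subsection{The statements}

\begin{theorem}\label{main}
Let $T,\rho>0$ and $\eps\in(0,1]$. Suppose that $r_0\le\rho^{|\cdot|}$ and that $\eps^{-|\cdot|}r_0$ is the correlation function of a state.
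\begin{itemize}
\item[(a)] There exists an $\eps$-evolution on $[0,\infty)$ with initial value $r_0$.
\item[(b)] Every $\eps$-evolution on $[0,T]$ with this initial value satisfies
\[
\|r_t^{(n)}\|^{1/n}\le C\,(1+\Theta(\eps n)),\qquad n\ge1,\quad t\le T.
\]
Here $C$ depends only on $T$, $\rho$ and upper bounds for $\|a^\pm\|$, $\langle a^+\rangle$.
\item[(c)] Let $r_0=e(\varrho_0,\cdot)$ with $0<\rho_-\le\varrho_0\le\rho$. Then, for each $t\in(0,T]$, every such evolution satisfies
\[
\|r_t^{(n)}\|^{1/n}\ge c\,(1+\Theta(\eps n)),\qquad n\ge1,
\]
with $c>0$ independent of $n$ and $\eps$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{crit}
The following are equivalent.
\begin{itemize}
\item[(i)] The function $\Theta$ is bounded. That is, for some $\theta$ and all probability densities $p$,
\begin{equation}\label{D}
\essinf_{\{p>0\}}a^+*p\le\theta\langle p,a^-*p\rangle.
\end{equation}
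\item[(ii)] For all $T,\rho>0$ there is $\alpha$ such that, for every $\eps$, every $\eps$-evolution with $r_0\le\rho^{|\cdot|}$ is continuously differentiable in $\mathcal K_\alpha$ on $[0,T]$ and satisfies $\|r_t\|_\alpha\le1$ there.
\item[(iii)] For some $\eps$ and $\rho>0$, some $\eps$-evolution with $r_0=\rho^{|\cdot|}$ is sub-Poissonian at some time $t>0$.
\end{itemize}
\end{corollary}

\begin{theorem}\label{vlasov}
Let $r_{t,\eps}$, $\eps\in(0,1]$, be $\eps$-evolutions on $[0,\infty)$ with a common initial value $r_0\le\rho^{|\cdot|}$. Then $\frac d{dt}r_t=Vr_t$ has a unique global solution with this initial value that is bounded in some $\mathcal K_\alpha$ on each bounded interval. For every $T$, there is $C$ such that, for all $n\ge1$ and $\eps$,
\begin{equation}\label{rate}
\sup_{t\le T}\|r^{(n)}_{t,\eps}-r^{(n)}_t\|\le\eps\,C^n(1+\Theta(\eps n))^n .
\end{equation}
In particular, under \eqref{D}, $\sup_{t\le T}\|r_{t,\eps}-r_t\|_\alpha\le\eps$ for some $\alpha=\alpha(T)$. If $r_0=e(\varrho_0,\cdot)$, then $r_t=e(\varrho_t,\cdot)$, where $\varrho_t$ solves \eqref{kin}.
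\end{theorem}

If \eqref{D} fails, a homogeneous Poisson state thus leaves all the spaces $\mathcal K_\alpha$ at once and never returns, however large $m$ is. So \eqref{D} is also necessary for the convergence in $\mathcal K_\alpha$.

The factor $\eps$ in \eqref{rate} is optimal. Take $r_0=\rho^{|\cdot|}$ and suppose that the left-hand side is $o(\eps)$ for $n=2,3$. Subtracting the two integrated hierarchies gives $\int_0^t(Wr_s)^{(2)}ds=0$ for $t\le T$. Hence $(Wr_0)^{(2)}=0$, which happens only if $a^+=\rho a^-$.

\subsection{The proof of the statements}

We state three lemmas here and prove them in the following subsections. The first reduces an $n$-particle integral to a one-particle inequality.

\begin{lemma}\label{mf}
Let $(\Omega,\pi)$ be a standard Borel probability space, let $\mathsf a,\mathsf q:\Omega^2\to[0,1]$ be measurable, and let $n\ge1$. Suppose that, for all probability measures $\nu$ with $H(\nu|\pi)<\infty$,
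\begin{equation}\label{one}
\int\log\Bigl(1+n\int\mathsf a(\omega,\cdot)\,d\nu\Bigr)\nu(d\omega)\le H(\nu|\pi)+B+10\log\bigl(1+n\,\nu^{\otimes2}(\mathsf q)\bigr).
\end{equation}
Then, with $C$ depending only on $B$,
\[
Z:=\int\prod_{i=1}^n\Bigl(1+\sum_{j\ne i}\mathsf a(\omega_i,\omega_j)\Bigr)\exp\Bigl(-\sum_{i\ne j}\mathsf q(\omega_i,\omega_j)\Bigr)d\pi^{\otimes n}\le C^n.
\]
\end{lemma}

We apply it in the following setting. Fix $n$, $\eps$, $t\in(0,T]$ and a probability density $p$. Put
\[
N=\eps n,\qquad\varkappa=\max\{1,\rho,\|a^+\|,\Theta(N)\}.
\]
Let $\pi$ be the law of $\omega=(X,\tau)$, where $X$ is the random walk with initial density $p$, and $\tau$ is independent of $X$ and uniform on $(0,T+1)$. Set
\begin{equation}\label{aq}
\begin{aligned}
\mathsf a(\omega,\omega')&=\frac\eps\varkappa\,a^+(X(\tau)-X'(\tau))\,\I_{\{\tau<\tau'\wedge t\}},\\
\mathsf q(\omega,\omega')&=\frac{\eps}{1+T\|a^-\|}\int_0^{\tau\wedge\tau'\wedge t}a^-(X(s)-X'(s))\,ds.
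\end{aligned}
\end{equation}

\begin{lemma}\label{onelm}
For these $\pi,\mathsf a,\mathsf q$, inequality \eqref{one} holds with $B$ depending only on $T$ and upper bounds for $\langle a^+\rangle$, $\|a^-\|$.
\end{lemma}

\begin{lemma}\label{low}
Under the assumptions of Theorem \ref{main}(c),
\[
r_t(\eta)\ge e^{-C|\eta|}\Phi_t(\eta)\quad\text{a.e.},\qquad \Phi_t:=e^{t\eps W}\rho_-^{|\cdot|},
\]
with $C$ independent of $\eta$ and $\eps$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Claim (b).} Since $r_t\ge0$, we have $\frac d{dt}r_t\le(\eps W+J)r_t$. On functions of at most $n$ points, $\eps W+J$ is bounded and generates a positive semigroup. Hence $r_t^{(n)}$ is bounded by \eqref{FK}. Encode the condition $i\in R$ by $\tau_i\in(t,t+1)$. Lemmas \ref{mf} and \ref{onelm} then give
\[
\int r_t^{(n)}p^{\otimes n}\le\bigl((T+1)e^{T\langle a^+\rangle}\varkappa\bigr)^nZ\le(C\varkappa)^n.
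\]
Take $p=(p_1+\dots+p_n)/n$ with arbitrary probability densities $p_i$. By symmetry and positivity, the left-hand side is at least $n!\,n^{-n}\int r_t^{(n)}p_1\otimes\dots\otimes p_n$. Thus $\|r_t^{(n)}\|\le(eC\varkappa)^n$.

\emph{Claim (a).} Replace $a^-$ by $a^-+\delta(a^++\I_{\{|x|\le1\}})$, $\delta\in(0,1]$. Then \eqref{stab} holds, and \cite{KK} provides $\eps$-evolutions $r_t^\delta$. By (b) and \eqref{triv}, each component is bounded on $[0,T]$ uniformly in $\delta$. By \eqref{hier}, it is also uniformly Lipschitz in $t$. Along a sequence $\delta\to0$, all components therefore converge weakly$^*$ for all $t$.

The components of $V$ and $W$ are weak$^*$ continuous operators which depend on $\delta$ continuously in norm. So the limit solves the integrated form of \eqref{hier}, and hence is continuously differentiable. For fixed $t$, the moment bounds make the corresponding point processes tight and their factorial moments uniformly integrable. A limit process has the correlation function $\eps^{-|\cdot|}r_t$. It has no multiple points, since its second factorial moment measure has a density.

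\emph{Claim (c).} By Lemma \ref{low}, it suffices to bound $\|\Phi^{(n)}_t\|$ from below. We have $\Phi_t^{(n)}\ge\rho_-^ne^{-tE^-}$, and the essential infimum of $E^-$ on $n$-point configurations is zero. Thus $\|\Phi_t^{(n)}\|\ge\rho_-^n$. It remains to show that
\begin{equation}\label{goal}
\|\Phi_t^{(n)}\|^{1/n}\ge\frac{cz}{N^{-1}+q}
\end{equation}
for every $p$ with $z:=\essinf_{\{p>0\}}a^+*p>q:=\langle p,a^-*p\rangle$.

Put $M=\|a^+\|$, $\tau_*=t/(1+Nq)$, $S_j=\sum_{i<j}a^+(x_i-x_j)$ and $R=\{j:S_j<M\}$. Define
\[
\Psi=\rho_-^{|R|}\prod_{j\notin R}(\eps\tau_*S_j)\,
\exp\Bigl(-\eps\tau_*\sum_{i\ne j}a^-(x_i-x_j)-\eps t\sum_{i\ne j;\ i,j\in R}a^-(x_i-x_j)\Bigr).
\]
Then $\Phi_t^{(n)}$ dominates the average of $\Psi$ over the permutations of $x_1,\dots,x_n$. Indeed, in each term of the formula for $\Phi_t$, restrict the times to $(0,\tau_*)$, and average over a dummy time in $(0,\tau_*)$ for each of the remaining indices. On the set where the $n$ times decrease, keep only the term indexed by the above $R$. Treat the other orderings likewise.

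Let $x_1,\dots,x_n$ be independent with density $p$. By Jensen's inequality, $\|\Phi_t^{(n)}\|\ge\exp\E\log\Psi$. If $\zeta_i\in[0,M]$ are i.i.d.\ with mean at least $z$, then, with $0/0=0$,
\[
z\,\E\frac1{M+\zeta_1+\dots+\zeta_{j-1}}\le\E\frac{\zeta_j}{\zeta_1+\dots+\zeta_j}\le\frac1j.
\]
Conditioning on $x_j$, we obtain $\E\log(M+S_j)\ge\log(jz)$. Similarly, for $i<j$, the probability of $j\in R$ given $x_i,x_j$ is at most $2M/((j-1)z)$. So the mean of the exponent in $\Psi$ is at least
\[
-\eps\tau_*n^2q-4tMnq/z\ge-tn(1+4M).
\]
The factor in front of the exponential is at least $c_0^n\prod_j\eps\tau_*(M+S_j)$, where $c_0=\min\{1/2,\rho_-/(2tM)\}$. Hence $\|\Phi_t^{(n)}\|^{1/n}\ge c\,\eps\tau_*z\,(n!)^{1/n}$, which gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
We have
\begin{equation}\label{VW}
\begin{aligned}
\|(Vr)^{(n)}\|&\le n(m+\langle a^+\rangle)\|r^{(n)}\|+n\langle a^-\rangle\|r^{(n+1)}\|,\\
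\|(Wr)^{(n)}\|&\le n^2\|a^-\|\,\|r^{(n)}\|+n^2\|a^+\|\,\|r^{(n-1)}\|.
\end{aligned}
\end{equation}
Thus $V,W:\mathcal K_{\alpha'}\to\mathcal K_\alpha$ are bounded for $\alpha<\alpha'$, and an evolution bounded in $\mathcal K_{\alpha'}$ is continuously differentiable in $\mathcal K_\alpha$. So (i) implies (ii) by claim (b). Claim (a) shows that (ii) implies (iii), and claim (c) that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{vlasov}]
Fix $T$. By Theorem \ref{main} and \eqref{triv}, there is $K\ge1$ such that $\|r_{t,\eps}^{(n)}\|\le K^n$ for $t\le T$ and $n\le n_\eps:=\lfloor2/\eps\rfloor$. We use Richardson's differences
\[
w_0(\eps)=r_{\cdot,\eps},\qquad w_{k+1}(\eps)=w_k(\eps)-2^kw_k(\eps/2).
\]
For $k\ge1$, $w_k$ vanishes at $t=0$ and at $\eta=\emptyset$. By induction,
\begin{equation}\label{wk}
\frac d{dt}w_k(\eps)=Vw_k(\eps)+\eps W\bigl[w_{k-1}(\eps)-\tfrac12w_{k-1}(\eps/2)\bigr].
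\end{equation}
Put $x_{k,n}(t,\eps)=K^{-n}\|w^{(n)}_{k,t}(\eps)\|$. Then $x_{k,n}\le C_k$ for $n\le n_\eps$. Here and below, $C_k$ is independent of $n,t,\eps$. We claim that, for some $c\in(0,1]$,
\begin{equation}\label{small}
x_{k,n}(t,\eps)\le C_k\eps^{ck}2^n\qquad(k\ge0,\ n\le n_\eps,\ t\le T).
\end{equation}

At $t=0$ this holds with $c=1$. Suppose that it holds up to a time $s$. Let $b=1+m+\langle a^+\rangle+K\langle a^-\rangle$, and consider $t\in[s,T]$ with $e^{10b(t-s)}\le4/3$. For these $t$, set $z_k(t)=(3-2^{-k})e^{10b(t-s)}\in[2,4]$. We show by induction on $k$ that
\[
M_k:=\sup_{t,\ n\le n_\eps}\frac{x_{k,n}(t,\eps)}{\eps^{ck}z_k(t)^n}\le C_k.
\]
This is clear for $k=0$. For every $k$, $M_k$ is finite, and the term with $n=n_\eps$ is bounded because $2^{-n_\eps}\le C_k\eps^k$. For $k\ge1$ and $1\le n<n_\eps$, \eqref{VW} and \eqref{wk} give
\begin{align*}
x_{k,n}(t,\eps)&\le C_k\eps^{ck}2^n+5bnM_k\eps^{ck}\int_s^tz_k(u)^ndu+C_k\eps^{1+c(k-1)}n^2z_{k-1}(t)^n\\
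&\le(C_k+M_k/2)\,\eps^{ck}z_k(t)^n.
\end{align*}
This completes the induction. Now $x_{k,n}\le C_k\min\{1,\eps^{ck}4^n\}\le C_k\eps^{ck/2}2^n$. We have extended \eqref{small} by a time step of fixed length, with $c/2$ in place of $c$. Finitely many steps prove the claim.

Fix $n\ge1$. For $\eps\le\eps_n:=\min\{1,2/n\}$, put $y_k(\eps)=2^{-n}\sup_tx_{k,n}(t,\eps)$. The bound $y_k\le C_k\eps^{3/2}$ holds for large $k$ by \eqref{small}. It holds for all $k$ on $(\eps_n/2,\eps_n]$, since $y_k\le C_k2^{-n}$. Moreover,
\[
y_k(\eps/2)\le2^{-k}\bigl(y_k(\eps)+y_{k+1}(\eps)\bigr).
\]
Iterating this inequality and descending in $k$, we get $y_k\le C_k\eps^{3/2}$ for all $k\ge2$, and then $y_1\le C\eps$. That is,
\[
\sup_{t\le T}\|r_{t,\eps}^{(n)}-r_{t,\eps/2}^{(n)}\|\le C\eps(2K)^n,\qquad n\le n_\eps.
\]
Along each sequence $\eps2^{-j}$, all components therefore converge to a solution $r_t$ of $\frac d{dt}r_t=Vr_t$ with $\|r^{(n)}_t\|\le K^n$.

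Suppose that two solutions with such a bound agree at time $s$. After $l$ iterations of \eqref{VW}, their $n$-th components differ by at most $2K^n\binom{n+l-1}{l}(2b(t-s))^l$. This tends to zero if $2b(t-s)<1$. Uniqueness follows, and the limit does not depend on the sequence. Summation over $j$ gives \eqref{rate} for $n\le n_\eps$. For $n>n_\eps$, use Theorem \ref{main}(b) and $1\le\eps2^n$. The last assertion follows from the uniqueness.
\end{proof}

\subsection{The proof of Lemma \ref{mf}}

We may assume that $n\ge2$. Let $(\omega_1,\dots,\omega_n)$ have the law obtained by normalizing the integrand of $Z$. This law is exchangeable and has a bounded density. Let $\nu_j$ be the conditional law of $\omega_j$ given $\omega_1,\dots,\omega_{j-1}$. Put
\begin{gather*}
H_j=\E H(\nu_j|\pi),\qquad\bar q=\E\,\mathsf q(\omega_1,\omega_2),\\
\bar a=\E\log\Bigl(1+\sum_{i\ne1}\mathsf a(\omega_1,\omega_i)\Bigr).
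\end{gather*}
By the chain rule for the entropy,
\begin{equation}\label{chain}
\log Z=\sum_{j=1}^n\bigl(\bar a-(n-1)\bar q-H_j\bigr).
\end{equation}
Given $\omega_1,\dots,\omega_{j-1}$, the law of $(\omega_j,\omega_{j+1})$ has both marginals equal to $\nu_j$. Its mean entropy relative to $\nu_j^{\otimes2}$ is therefore $I_j:=H_{j+1}-H_j\ge0$.

Fix $j\le n/2$, and write
\[
S=\sum_{i\ne j}\mathsf a(\omega_j,\omega_i),\quad S'=\sum_{i>j}\mathsf a(\omega_j,\omega_i),\quad S''=n\int\mathsf a(\omega_j,\cdot)\,d\nu_j.
\]
For $i<j$, exchangeability and $\mathsf a\le1$ give $\E[\mathsf a(\omega_j,\omega_i)/(1+S')]\le1/(n-j+1)$. Next, apply \eqref{hell} conditionally to the functions $\mathsf a(\omega,\omega')/(1+n\int\mathsf a(\omega,\cdot)d\nu_j)$ and $\mathsf q$. We obtain
\[
\E\frac{1+S}{1+S'}\le2,\qquad\E\frac{1+S'}{1+S''}\le3+2nI_j,\qquad\E\,\nu_j^{\otimes2}(\mathsf q)\le2\bar q+2I_j.
\]
By Jensen's inequality and \eqref{one},
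\[
\bar a\le\log(6+4nI_j)+H_j+B+10\log(1+2n\bar q+2nI_j).
\]
Hence, for a suitable $B'=B'(B)\ge0$, the numbers
\[
\Delta_j:=\tfrac1{11}\bigl(\bar a-(n-1)\bar q-H_j-B'\bigr),\qquad1\le j\le n,
\]
satisfy $e^{\Delta_j}\le1+nI_j=1+11n(\Delta_j-\Delta_{j+1})$ for $j\le n/2$.

The sequence $y_j=e^{-\Delta_j}$ is nondecreasing, and for $j\le n/2$,
\[
y_{j+1}-y_j\ge y_j(\Delta_j-\Delta_{j+1})\ge\frac{1-y_j}{11n}.
\]
Thus $y_{j+1}\ge j/(22n)$ for these $j$. Also $y_1\ge1/n$, because $\bar a\le\log n$. By monotonicity, $y_j\ge j/(66n)$ for all $j\le n$. So $\sum_j\Delta_j\le n\log(66e)$, and \eqref{chain} completes the proof.\qed

\subsection{The proof of Lemma \ref{onelm}}

Put $A=Na^+/\varkappa$ and $Q=1+Na^-$. The functions $f,g,u$ below are nonnegative and integrable. We write $A(f,g)=\langle f,A*g\rangle$, likewise for $Q$, and $Q(f)=Q(f,f)$. Since $\varkappa\ge\Theta(N)$,
\begin{equation}\label{H}
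A*f\ge z\ \text{ on }\{f>0\}\quad\Longrightarrow\quad z|f|\le Q(f).
\end{equation}
This does not give $A(f,f)\le CQ(f)$, see Proposition \ref{example}. The next two propositions replace that inequality. Their constants are absolute.

\begin{proposition}\label{core}
For every $f$,
\begin{equation}\label{power}
\int f\,(1+A*f)^{9/10}dx\le C(|f|+Q(f)).
\end{equation}
Let $P=A-128\,Q$ and $z,\beta>0$. If $P*g\ge z$ on $\{u>0\}$ and $\beta|g|\le|u|$, then
\begin{equation}\label{signed}
z|u|\le512\bigl(\beta^{-1}Q(u)+\beta Q(g)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Given $g_0$ and $z>0$, let $g_{i+1}=g_i\I_{\{A*g_i\ge z\}}$ and $g_\infty=\lim g_i$. Then $A*g_\infty\ge z$ on $\{g_\infty>0\}$, so $z|g_\infty|\le Q(g_0)$ by \eqref{H}. Furthermore,
\[
A(g_0,g_0)-A(g_\infty,g_\infty)\le2\sum_iA(g_i-g_{i+1},g_i)\le2z|g_0|.
\]
Start from $f_0=f\ne0$ and apply this construction successively with $z=2^kQ(f)/|f|$, $k=1,2,\dots$. It yields restrictions $f_k$ of $f$ to decreasing sets, with
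\begin{equation}\label{cores}
|f_k|\le2^{-k}|f|,\qquad A(f-f_k,f)\le A(f,f)-A(f_k,f_k)\le4kQ(f).
\end{equation}
To get \eqref{power}, integrate the inequality $(1+A*f)^{9/10}\le2^{9k/10}+2^{-k/10}(1+A*f)$ against $f_{k-1}-f_k$ and sum over $k$.

Applying \eqref{cores} with $f=u+g$ and $k=2$, we also get
\begin{equation}\label{half}
|g|\le|u|,\quad A*g\ge z\text{ on }\{u>0\}\quad\Longrightarrow\quad z|u|\le16\,Q(u+g),
\end{equation}
since at least half of the mass of $u$ lies in $\{f_2=0\}$.

In \eqref{signed} we may assume that $u\ne0$ and, replacing $(g,z)$ by $(\beta g,\beta z)$, that $\beta=1$. Split $u$ into its restrictions $u_i$ to $\{2^iz\le A*g<2^{i+1}z\}$, $i\ge0$. For some $i$, $|u_i|\ge2^{-i/2}|u|/4$. Put $v=u_i|u|/|u_i|$. Then $Q(v)\le16\cdot2^iQ(u)$. Since $Q*g\le(A*g)/128$ on $\{u>0\}$, we also have $Q(v,g)\le2^iz|u|/64$. By \eqref{half},
\[
2^iz|u|\le16\,Q(v+g)\le256\cdot2^iQ(u)+16\,Q(g)+2^{i-1}z|u|,
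\]
and \eqref{signed} follows.
\end{proof}

\begin{proposition}\label{sparse}
If $Q*u\le D$ on $\{u>0\}$, then for all $g$ and $\beta>0$,
\[
A(u,g)\le128\,Q(u,g)+C(1+\beta)^{1/4}\bigl[\beta^{-1}D(|u|+|g|)+\beta Q(g)\bigr].
\]
\end{proposition}

\begin{proof}
Replace $(u,g,D)$ by $(u,\beta g,D)/(|u|+|g|)$. It then suffices to show that
\begin{equation}\label{red}
P(u,g)\le C(1+|g|)^{1/4}(D+Q(g))\qquad\text{if }|u|\le1.
\end{equation}
Let $w(a,b)=a^{1/4}\max\{\sqrt a,b\}^{1/4}$. Let $S$ be the supremum of $P(u',g')/w(|u'|,|g'|)$ over nonzero $u'\le u$ and $g'\le g$. It is finite because $A$ is bounded, and we may assume that $S>0$. Choose $u',g'$, of masses $a,b$, with
\[
\Delta:=P(u',g')\ge\tfrac12Sw(a,b).
\]
Let $u''$ be the restriction of $u'$ to $\{P*g'\ge\Delta/(2a)\}$, and $g''$ that of $g'$ to $\{P*u'\ge\Delta/(2b)\}$. Both $P(u'',g')$ and $P(u',g'')$ are at least $\Delta/2$. By the definition of $S$, both $w(|u''|,b)$ and $w(a,|g''|)$ are then at least $w(a,b)/4$. Hence
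\[
|u''|\ge a/256,\qquad\max\{\sqrt a,|g''|\}\ge b/256.
\]
If $b\le256\sqrt a$, apply \eqref{signed} to $(u'',g')$ with $\beta=2^{-16}\sqrt a$. Otherwise $|g''|\ge b/256>\sqrt a$, and we apply \eqref{signed} to $(g'',u')$ with $\beta=a^{-1/2}$. Since $Q(u')\le Da$, both cases give $\Delta\le C\sqrt a\,(D+Q(g))$. Now $w(a,b)\ge a^{3/8}\ge\sqrt a$, so $S\le C(D+Q(g))$. This proves \eqref{red}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{onelm}]
Fix $\nu$ with $H:=H(\nu|\pi)<\infty$. Expectations $\E$ now refer to $\nu$. For $s<t$, let $F_s$ be the density of the measure $\nu(X(s)\in\cdot\,,\,\tau>s)$, and put $F_s=0$ for $s\ge t$. This density and the ones below exist because $\nu\ll\pi$. Set
\[
h_s=A*F_s,\qquad\mathcal Q=\int_0^tQ(F_s)\,ds\le T+(1+T\|a^-\|)\,n\,\nu^{\otimes2}(\mathsf q).
\]
By \eqref{aq}, it suffices to prove that
\begin{equation}\label{aim}
\E\log\bigl(1+h_\tau(X(\tau))\bigr)\le H+C+10\log(1+\mathcal Q).
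\end{equation}

Let $\sigma_1<\sigma_2<\dots$ be the jump times of $X$ before $\tau\wedge t$. They divide $[0,\tau\wedge t)$ into intervals $I_0,I_1,\dots$, on which $X$ takes the values $y_0,y_1,\dots$. Define
\[
G(s)=\int_0^s\bigl(1+h_v(X(v))\bigr)dv,\qquad G_k=\int_{I_k}h_s(y_k)\,ds,
\]
and $G:=G(\tau)=\tau+\sum_{k\ge0}G_k$. The variable $G$ is bounded, since $A$ is.

\smallskip
\emph{Step 1: the entropy.} The number of jumps has exponential moments under $\pi$, so it has a finite mean under $\nu$. Let $\chi(s,y)$ be the density of the finite measure $\E\sum_{k\ge1}\delta_{(\sigma_k,y_k)}$. With $0/0=0$, put
\[
\Lambda(s,y)=e^2+\sqrt{T/s}+\frac{\chi(s,y)}{(a^+*F_s)(y)},\quad\Lambda_k=\Lambda(\sigma_k,y_k),\quad\Sigma=\E\sum_{k\ge1}\log\Lambda_k.
\]
Note that $\iint\chi\le\Sigma/2$. For $l\ge1$, let $\phi=\log(\Lambda\wedge l)$ for $s<t$, and $\phi=0$ for $s\ge t$. Under $\pi$,
\[
M_s=\exp\Bigl(\sum_{\text{jumps }\sigma\le s}\phi(\sigma,X(\sigma))-\int_0^s\!\!\int a^+(X(v)-y)(e^{\phi(v,y)}-1)\,dy\,dv\Bigr)
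\]
is a martingale of mean one. The process $G'(s)(1+G(s))^{-2}$ is adapted, and its integral over $s$ is at most one. Hence
\[
\Psi=\bigl(1+h_\tau(X(\tau))\bigr)(1+G)^{-2}M_\tau
\]
satisfies $\pi(\Psi)\le1$, and so $\E\log\Psi\le H$. Moreover,
\[
\E\log M_\tau\ge\iint\chi\phi-\iint(a^+*F_s)e^\phi\ge\iint\chi\phi-\iint\chi-C.
\]
Letting $l\to\infty$, we find that $\Sigma<\infty$ and
\begin{equation}\label{step1}
\E\log\bigl(1+h_\tau(X(\tau))\bigr)\le H+2\,\E\log(1+G)-\Sigma/2+C.
\end{equation}

\smallskip
\emph{Step 2: after the first jump.} Put $U_k=\Lambda_k(1+G_k)^2$ and $Y=\sum_{k\ge1}G_kU_k^{-1/10}$. We have $\chi/\Lambda\le a^+*F_s=(\varkappa/N)h_s$. So the measure $\E\sum_{k\ge1}\I_{I_k}(s)U_k^{-1}\delta_{y_k}$ has a density which at $y$ is at most
\[
\frac\varkappa N\int_0^sh_\sigma(y)\Bigl(1+\int_\sigma^sh_v(y)\,dv\Bigr)^{-2}d\sigma\le\frac\varkappa N.
\]
For every $x$, we therefore have
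\begin{gather*}
\E\sum_{k\ge1}\I_{I_k}(s)A(x-y_k)U_k^{-1}\le\langle a^+\rangle,\\
\E\sum_{k\ge1}\I_{I_k}(s)A(x-y_k)\le h_s(x).
\end{gather*}
Write $G_k=\int_{I_k}\int A(x-y_k)F_s(x)\,dx\,ds$, and use $U^{-1/10}\le w^{-1/10}+w^{9/10}U^{-1}$ with $w=1+h_s(x)$. By \eqref{power},
\begin{equation}\label{step2}
\E Y\le(1+\langle a^+\rangle)\int_0^t\!\!\int F_s(1+h_s)^{9/10}dx\,ds\le C(1+\mathcal Q).
\end{equation}

\smallskip
\emph{Step 3: before the first jump.} Let $\tau_0$ be the length of $I_0$. For $i\ge0$, put $t_i=2^{-i}T$ and $\Omega_i=\{t_i/2<\tau_0\le t_i\}$. Let $v_{i,s}$ be the density of $\nu(y_0\in\cdot\,,\,\Omega_i,\,\tau_0>s)$, and $v_i=v_{i,0}$. Thus $v_{i,s}=v_i$ for $s\le t_i/2$, and $v_{i,s}=0$ for $s\ge t_i$. We have $F_s=f_s+\sum_iv_{i,s}$, where $f_s$ comes from the paths which have jumped by time $s$. Since $\Lambda_1\ge\sqrt{T/\sigma_1}$,
\begin{equation}\label{mass}
\int_0^t|f_s|\frac{ds}s\le2\Sigma.
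\end{equation}
Define $\ell=t_i(Q*v_i)(y_0)$ on $\Omega_i$. Then
\begin{equation}\label{ell}
\E\ell=\sum_it_iQ(v_i)\le2\mathcal Q,\qquad\sum_i|v_i|=1.
\end{equation}
For $D\ge1$, let $u_{i,s}=v_{i,s}\I_{\{Q*v_i\le D/t_i\}}$, so that
\[
\E[G_0;\ell\le D]=\int_0^t\sum_i\Bigl(A(u_{i,s},f_s)+\sum_jA(u_{i,s},v_{j,s})\Bigr)ds.
\]
We apply Proposition \ref{sparse}, with $D/t_i$ in place of $D$, to each term. The contributions $128\,Q(\cdot,\cdot)$ add up to at most $128\mathcal Q$.

For the pair $(u_{i,s},v_{j,s})$, take $\beta=\sqrt{t_j/t_i}$. Only $s<t_i\wedge t_j$ contributes, so the integral of the remaining term is at most
\[
C\,2^{-3|i-j|/8}\bigl[D(|v_i|+|v_j|)+t_jQ(v_j)\bigr].
\]
By \eqref{ell}, the sum over $i,j$ is at most $C(D+\mathcal Q)$.

For the pair $(u_{i,s},f_s)$ with $s<t_i$, take $\beta=\sqrt{s/t_i}$. The remaining term is at most
\[
C\sqrt{s/t_i}\,\bigl[D(|v_i|+|f_s|)/s+Q(f_s)\bigr].
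\]
Here $\int_0^{t_i}\sqrt{s/t_i}\,ds/s=2$ and $\sum_{i:t_i>s}\sqrt{s/t_i}\le4$. By \eqref{mass}, these terms contribute at most $C(D+D\Sigma+\mathcal Q)$.

Altogether, $\E[G_0;\ell\le D]\le CD(1+\Sigma+\mathcal Q)$. Summing over dyadic $D$ with weights $D^{-2}$ gives $\E[G_0(1+\ell)^{-2}]\le C(1+\Sigma+\mathcal Q)$. By Jensen's inequality and \eqref{ell},
\begin{equation}\label{step3}
\E\log(1+G_0)\le C+\log(1+\Sigma)+3\log(1+\mathcal Q).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} By the definition of $Y$,
\[
1+G\le(T+2)(1+G_0)(1+Y)(1+G)^{1/5}\prod_{k\ge1}\Lambda_k^{1/10}.
\]
Together with \eqref{step2} and \eqref{step3}, this gives
\[
2\,\E\log(1+G)\le C+10\log(1+\mathcal Q)+\tfrac52\log(1+\Sigma)+\Sigma/4.
\]
Insert this in \eqref{step1}. Since $\frac52\log(1+\Sigma)-\Sigma/4$ is bounded above, \eqref{aim} follows.
\end{proof}

\subsection{The proof of Lemma \ref{low}}

Let $\mu_s$ be a state with the correlation function $k_s=\eps^{-|\cdot|}r_s$. Claim (b) of Theorem \ref{main}, whose proof does not use the present lemma, gives $\|k_s^{(j)}\|\le j!K^j$ on $[0,T]$ with some $K=K(\eps)$. For complex $\vartheta\in L^1$ with $|1+\vartheta|\le1$, define $u_s=u_s(\cdot\,;\vartheta)$ by
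\[
\int g(\xi)u_s(\xi)\,\lambda(d\xi)=\int\sum_{\xi\subset\gamma}g(\xi)\prod_{y\in\gamma\setminus\xi}(1+\vartheta(y))\,\mu_s(d\gamma),
\]
where $g$ runs over integrable functions of a fixed number of points. Then $|u_s|\le k_s$, and $u_s\ge0$ if $-1\le\vartheta\le0$.

For small $\|\vartheta\|_{L^1}$, expanding the product gives the absolutely convergent representation $u_s(\xi)=\int k_s(\xi\cup\zeta)e(\vartheta,\zeta)\lambda(d\zeta)$. Write the equation for $k_s$ at $\xi\cup\zeta$, split each sum over points between $\xi$ and $\zeta$, and integrate over $\zeta$. With $b=1+\vartheta$, the result is
\begin{align}
\partial_su_s(\xi)={}&\Bigl[\sum_{x\in\xi}(a^+*\vartheta)(x)-m|\xi|-\eps E^-(\xi)\Bigr]u_s(\xi)\notag\\
&+\sum_{x\in\xi}E^+(x,\xi\setminus x)u_s(\xi\setminus x)\label{ueq}\\
&+\int b(y)\bigl[(a^+*\vartheta)(y)-\eps E^-(y,\xi)\bigr]u_s(\xi\cup y)\,dy+\mathcal R_s(\xi),\notag
\end{align}
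where
\begin{align*}
\mathcal R_s(\xi)={}&\sum_{x\in\xi}\int a^+(x-y)b(y)u_s(\xi\setminus x\cup y)\,dy\\
&-\int\vartheta(y)[m+\eps E^-(y,\xi)]u_s(\xi\cup y)\,dy\\
&-\eps\iint a^-(x-y)\vartheta(x)b(y)u_s(\xi\cup x\cup y)\,dx\,dy.
\end{align*}

Now let $\vartheta\in L^1$ be arbitrary with $-1\le\vartheta\le0$, so that $\mathcal R_s\ge0$. Equation \eqref{ueq} remains valid. Indeed, the pairings of $u_s(\cdot\,;z\vartheta)$ with $g$ are bounded and analytic in the disc $|z-1|<1$, and continuous in $s$ by Vitali's theorem. The weak integrated form of \eqref{ueq} holds for $z\vartheta$ in the part of this disc near $0$, hence also at $z=1$. Its right-hand side is bounded, so each component of $u_s$ is Lipschitz in $L^\infty$, and then continuously differentiable.

Taylor's formula for the product gives the dependence on $\vartheta$. For two such functions $\vartheta,\vartheta'$,
\[
u_s(\xi;\vartheta')=u_s(\xi;\vartheta)+\int(\vartheta'-\vartheta)(y)\,u_s(\xi\cup y;\vartheta)\,dy
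\]
up to an error of at most $\|\vartheta'-\vartheta\|_{L^1}^2\|k_s^{(|\xi|+2)}\|$.

Fix an $n$-point configuration $\eta_0$ and $\delta>0$. Put $\psi=\eps E^-(\cdot,\eta_0)$, and solve
\[
-\partial_s\phi_s=a^+*\phi_s+\psi,\qquad\phi_t=0,
\]
in $L^1\cap L^\infty$. Then $\phi_s\ge0$ on $[0,t]$, and $|\phi_0|\le\eps n\langle a^-\rangle te^{t\langle a^+\rangle}$. Let $\vartheta_s=e^{-\phi_s}-1\ge-\phi_s$ and $U_s(\xi)=\eps^{|\xi|}u_s(\xi;\vartheta_s)$. We have $U_t=r_t$ and, since $\mu_0$ is Poisson,
\[
U_0(\xi)=e(\varrho_0,\xi)\exp\bigl(\eps^{-1}\langle\varrho_0,\vartheta_0\rangle\bigr)\ge e^{-Cn}\rho_-^{|\xi|}.
\]
The time dependence of $\vartheta_s$ adds $\int b(y)(a^+*\phi_s+\psi)(y)u_s(\xi\cup y)dy$ to the right-hand side of \eqref{ueq}. By the continuity of translations in $L^1$, $\|\eps E^-(\cdot,\eta)-\psi\|_{L^1}\le\delta$ for all $\eta$ in a neighborhood of $\eta_0$. For almost all such $\eta$ and all $\xi\subset\eta$, it follows that
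\[
\partial_sU_s(\xi)\ge\eps(WU_s)(\xi)-(m+\langle a^+\rangle)n\,U_s(\xi)-C'\delta,
\]
with $C'$ independent of $\delta$ and $\eta_0$. This is a finite system, indexed by $\xi\subset\eta$, with nonnegative off-diagonal coefficients. Hence $r_t(\eta)\ge e^{-Cn}\Phi_t(\eta)-C''\delta$, with $C''$ again independent of $\delta$ and $\eta_0$. Countably many such neighborhoods cover all $n$-point configurations. It remains to let $\delta\to0$.\qed

\section{The Condition on the Kernels}\label{kernels}

\subsection{Competition vanishing at the origin}

\begin{proposition}\label{origin}
Suppose that $a^-(x)\to0$ as $x\to0$. Then
\[
\tfrac12\Theta^*(N)\le\Theta(N)\le\Theta^*(N):=\esssup_x\frac{a^+(x)}{N^{-1}+a^-(x)}.
\]
For such kernels, \eqref{D} is therefore equivalent to \eqref{dom}.
\end{proposition}

\begin{proof}
The upper bound holds because the infimum in \eqref{Theta} is at most $\langle p,a^+*p\rangle$. For the lower bound, let $z\ne0$ be a Lebesgue point of both kernels. Take $p$ uniform on the two balls of radius $\delta$ about $0$ and $z$. As $\delta\to0$, the infimum in \eqref{Theta} is at least $a^+(z)/2-o(1)$, while $\langle p,a^-*p\rangle\to a^-(z)/2$.
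\end{proof}

For example, let $a^+(x)=|x|^\beta\I_{\{|x|\le1\}}$ and $a^-(x)=|x|\I_{\{|x|\le1\}}$, with $0\le\beta\le1$. For a homogeneous Poisson initial state and $t>0$, Theorem \ref{main} gives
\[
c^n(n!)^{1-\beta}\le\|k_t^{(n)}\|\le C^n(n!)^{1-\beta}.
\]
So all powers of $n!$ between the Poissonian case and the case without competition occur.

\subsection{Stability is not necessary}

Integrating \eqref{stab} against $p^{\otimes n}$ and letting $n\to\infty$, we get
\begin{equation}\label{copos}
\langle f,a^+*f\rangle\le\theta\langle f,a^-*f\rangle\qquad\text{for all }0\le f\in L^1.
\end{equation}
Thus \eqref{stab} implies \eqref{D}. The converse is false.

\begin{proposition}\label{example}
There are even, nonnegative, bounded and integrable kernels on $\R$ which satisfy \eqref{D} and violate \eqref{stab} for all $b$ and $\theta$.
\end{proposition}

\begin{proof}
\emph{A graph on $\Z$.} Fix an even $n$. For $1\le j\le n$, put $z_j=10^j$ and $\mathsf A(\pm z_j)=j^{-1/2}$. Let $\mathsf A=0$ elsewhere on $\Z$, and
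\[
\mathcal P=\{\pm(z_i+z_j)\}\cup\{\pm(z_i-z_j+z_k):j\ne i,\ j\ne k\}.
\]
The elements of $\mathcal P$ are multiples of $10$, and none of them equals $0$, $\pm z_j$ or $z_i-z_j$. We claim that, for summable $\varphi\ge0$ on $\Z$,
\begin{equation}\label{disc}
\sum\varphi\sqrt{\mathsf A*\varphi}\le C\Bigl(\sum\varphi+D\Bigr),\quad D:=\sum\varphi^2+n^2\sum_{x-y\in\mathcal P}\varphi(x)\varphi(y),
\end{equation}
with an absolute constant $C$.

Let $\varphi_2$ be the restriction of $\varphi$ to the sites $x$ for which $\varphi(y)\ge\varphi(x)$ for some $y\in x+\mathcal P$, and let $\varphi_1=\varphi-\varphi_2$. Then $\sum\varphi_2^2\le D/n^2$, so $\sum\varphi_2\,(\mathsf A*\varphi)\le2D$ by Young's inequality. Since the square root is subadditive and $\sqrt s\le1+s$, it remains to bound $\sum\varphi_1\sqrt{\mathsf A*\varphi_1}$.

Join two sites of the support of $\varphi_1$ if they differ by some $z_j$. No two of these sites differ by an element of $\mathcal P$. Hence consecutive steps of a walk have opposite signs, and there is no non-backtracking walk of three steps. So each component is a star. Let its center have weight $v$. The center contributes at most $v^2$ plus the total weight of the leaves. A leaf of weight $u$ at distance $z_j$ contributes $uv^{1/2}j^{-1/4}$. This is at most $u$ if $j\ge v^2$, and at most $u^2+vj^{-1/2}$ otherwise. Since $\sum_{j<v^2}vj^{-1/2}\le2v^2$, we obtain \eqref{disc}.

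\emph{Passing to $\R$.} Let $K=n^2$, let $1/\delta\ge2$ be an integer, and put
\begin{gather*}
B(s)=\{x:|x|<sK,\ \operatorname{dist}(x,\Z)<s\delta\},\\
b^+=K^{-1}\sum_{z\in\Z}\mathsf A(z)\I_{Kz+B(1/2)},\qquad b^-=\I_{K\mathcal P+B(1)}.
\end{gather*}
For $s\in\{0,K/2\}$ and $s'\in\{0,\delta/2\}$, partition $\R$ into the cells
\[
\Delta_{i,k}=\bigl(s+[iK,(i+1)K)\bigr)\cap\bigl(s'+[k\delta,(k+1)\delta)+\Z\bigr),
\]
where $i\in\Z$ and $0\le k<1/\delta$. Two points of one cell differ by an element of $B(1)$. Two points differing by an element of $B(1/2)$ share a cell in at least one of the four partitions. Put $\varphi_k(i)=K^{-1}\int_{\Delta_{i,k}}f$. Then
\begin{align}
\int f\sqrt{b^+*f}&\le\sum_{s,s'}K\sum_{k,i}\varphi_k(i)\sqrt{(\mathsf A*\varphi_k)(i)}\notag\\
&\le C\bigl(|f|+\langle f,(\I_{[-1,1]}+b^-)*f\rangle\bigr).\label{cont}
\end{align}
Here we used \eqref{disc} and the bound $K\sum_{k,i}\varphi_k(i)^2\le\langle f,\I_{[-1,1]}*f\rangle$, which follows from the Cauchy--Schwarz inequality.

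\emph{The kernels.} Choose such pairs $b^\pm_l$, with parameters $n_l,\delta_l$, inductively for $l\ge1$. Let $R_0=1$, and let $R_l>R_{l-1}$ be such that $b_l^-$ is supported in $[-R_l,R_l]$. Take $n_l$ with $\log n_l>(5^lR_{l-1})^2$, and then $\delta_l$ so small that $|b_l^\pm|\le2^{-l}$. Set
\[
a^+=\sum_l4^{-l}b_l^+,\qquad a^-=\max\bigl\{\I_{[-1,1]},\sup_lb_l^-\bigr\}.
\]
By \eqref{cont}, $\int f\sqrt{a^+*f}\le C(|f|+\langle f,a^-*f\rangle)$. Taking $f=p/\langle p,a^-*p\rangle$ gives \eqref{D}.

To disprove \eqref{copos}, use the parameters of the $l$-th pair. Let $g$ be the uniform probability density on $B(1/4)$, let $S=\sum_{j\le n}1/j$, and let
\[
f=\sqrt S\,g+\sum_{j=1}^nj^{-1/2}g(\cdot-Kz_j).
\]
Then $\langle f,a^+*f\rangle\ge4^{-l}S^{3/2}/K$. Differences of points in the support of $f$ avoid the supports of $b^-_{l'}$ for $l'\ge l$. Therefore
\[
\langle f,a^-*f\rangle\le\langle f,\I_{[-R_{l-1},R_{l-1}]}*f\rangle\le CR_{l-1}S/K.
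\]
The ratio of the two forms is at least $c(5/4)^l$, which is unbounded.
\end{proof}

\subsection{Concluding remarks}\label{concl}

The first sub-Poissonian bounds for this model, in \cite{FKK09}, required \eqref{dom} and a large mortality $m$. The restriction on $m$ was removed in \cite{FKKK} for short times, and in \cite{KK} for all times under \eqref{stab}. In \cite{KK2,KK3}, condition \eqref{stab} is asserted for continuous integrable kernels. The proof there uses that $a^-(0)>0$, and that the suprema of $a^+$ over the cubes of a grid are summable. Neither property can be omitted. For the first, see Proposition \ref{origin}. For the second, let $d=1$, let $a^-$ have compact support, and let $a^+$ be continuous, integrable and equal to $1$ on $\Z$. Densities concentrated near many consecutive integers then violate \eqref{D}. The mean-field limit for finite populations was obtained in \cite{FM}.

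The upper bound in Theorem \ref{main} begins by dropping the negative term of $V$, as in \cite{KK}. There, stability allows one to dominate the remaining hierarchy by a product function. By Proposition \ref{example}, stability is not available under \eqref{D}, and Lemmas \ref{mf} and \ref{onelm} take its place. The proof of Lemma \ref{mf} adapts the conditioning technique known as correlation rounding, see \cite{JKR}. The construction leading to \eqref{cores} is the continuous version of the core decomposition of a graph.

The results have three limitations. First, our initial data are correlation functions, whereas the local theory of \cite{FKKK} admits all elements of $\mathcal K_\alpha$. Some restriction is needed for a global limit, since for $\langle a^-\rangle>0$ the solutions of \eqref{kin} with large negative constant data blow up. Second, for $\eps>0$ uniqueness is known from \cite{KK} under \eqref{stab}, and we have not proved it for other kernels. Our estimates hold for every evolution and do not depend on it. Third, the constants depend on the time horizon, and we make no claim about $t\to\infty$.

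\end{document}
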